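\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}[1]{\subsection{#1}}
\titleformat{\subsection}[runin]{\small\bfseries}{\thesubsection.}{0.5em}{}[]
\titleformat{\section}[block]{\normalsize\bfseries}{\thesection.}{0.5em}{}[]

\title{Classical triangulations of circle bundles, flat connections and the exact range of the Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mn\"ev described the circle bundles having a semi-simplicial triangulation over a fixed base. We do the same for triangulations by simplicial complexes. For an arbitrary base the criterion is a binary Chern cocycle on a blow-up of the base. For every triangulated closed oriented surface we compute the exact range of the Chern number. Over spheres with $f$ triangles it can reach $f/3-2$, and deciding whether a given number is in the range is NP-complete.
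\end{abstract}

\section{Introduction}
\p{}
Let $B$ be a finite simplicial complex with vertex set $V$ and without isolated vertices. An oriented circle bundle $p\colon E\to|B|$ is determined by its Chern class $c_1(p)\in H^2(B;\Z)$. A \emph{classical triangulation of $p$ over $B$} is a structure of a simplicial complex on $E$ for which $p$ is a simplicial map to $B$. Our question is: \textit{for which Chern classes does such a triangulation exist?}

Mn\"ev \cite[Theorem 1]{M} proved that $p$ has a semi-simplicial triangulation over $B$ iff $c_1(p)$ contains a \emph{binary} cocycle, that is, an integer cocycle with values $0,1$ on the ordered triangles. For classical triangulations this condition is only necessary. Over a closed oriented surface with $f$ triangles he obtained the necessary condition $|c|<f/2$ on the Chern number $c$ \cite[Theorem 2]{M}.

The closest later work is by Panina and Turevskii \cite{PT}. They proved that $|c|\le f/4$ is sufficient over any such surface, and that it is necessary over the spheres which have a winning strategy in a certain colouring game. The boundary of the tetrahedron had been treated in \cite{MaS,M18}. For general bases without 2-torsion in $H^2$, the paper \cite{PT} gives a sufficient condition.

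We start with a necessary and sufficient condition for any base. For each edge $e=uv$ of $B$ take four new vertices $e_0,e_1,e_2,e_3$, and put $\pi(e_0)=\pi(e_2)=u$, $\pi(e_1)=\pi(e_3)=v$. Let $\widehat B$ be the complex formed by all sets of new vertices whose image under $\pi$ is a simplex of $B$. Order its vertices linearly so that $e_0<e_1<e_2<e_3$ for each $e$.

\begin{theorem}\label{t1}
The bundle $p$ has a classical triangulation over $B$ iff $\pi^*c_1(p)$ contains a binary cocycle on $\widehat B$ which vanishes on the faces of all the tetrahedra $e_0e_1e_2e_3$.
\end{theorem}

This is a short reduction to Mn\"ev's theory. Our main work is to solve the problem explicitly for surfaces. Write $\#K_i$ for the number of $i$-simplices of a complex $K$, and $B[U]$ for the subcomplex induced on $U\subseteq V$. Put
\[
\Phi(U)=\sum_{K}\left\lfloor\frac{\#K_0+\chi(K)}2\right\rfloor,
\qquad C(B)=\max_{U\subseteq V}\Phi(U)-\chi(B),
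\]
where $K$ runs over the connected components of $B[U]$.

\begin{theorem}\label{t2}
Let $B$ be any triangulation of a closed connected oriented surface. The circle bundle with Chern number $c$ has a classical triangulation over $B$ iff
\[ |c|\le C(B). \]
\end{theorem}

The choice $U=V$ gives the number $\lfloor f/4\rfloor$ of Panina and Turevskii. The choice $U=\varnothing$ gives the number $-\chi(B)$ of the Milnor--Wood inequality for flat bundles \cite{Mil,W}. Intermediate sets can beat both.

\begin{cor}\label{cor}
Let $B$ be as in Theorem \ref{t2}, with $f$ triangles.
\begin{itemize}
\item[\rm(a)] $C(B)\le\max\{\lfloor f/4\rfloor,\ \lfloor f/3\rfloor-\chi(B)\}$. Equality holds if $B$ is obtained from another triangulation by stellar subdivision of all its triangles.
\item[\rm(b)] If $B$ has at least $f/4$ pairwise disjoint edges, then $C(B)=\lfloor f/4\rfloor$.
\item[\rm(c)] The least number of triangles in a sphere over which the bundle with Chern number $c\ge1$ has a classical triangulation is $\min\{4c,\ 2\lceil 3c/2\rceil+6\}$.
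\end{itemize}
\end{cor}

A winning strategy in \cite{PT} produces at least $f/4$ disjoint edges, so (b) contains the exact answers found there. It also covers all spheres without separating triangles, since these have Hamiltonian cycles \cite{Wh}. In general the maximum over $U$ cannot be replaced by an efficiently computable expression, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{t3}
Given a triangulated $2$-sphere $B$ and an integer $c$, it is NP-complete to decide whether the bundle with Chern number $c$ has a classical triangulation over $B$.
\end{theorem}

At the end of \cite{M} it is suggested that classical triangulations can be reduced to ones having only a few types of stalks. Proposition \ref{long} shows that no finite list of types is enough, even over spheres.

\p{}
Section \ref{neck} recalls the encoding of triangulated bundles by necklaces. In Section \ref{conn} we turn necklaces over a surface into a connection on the dual graph and compute its curvature.

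\medskip\noindent
The key step is the flattening trick of Section \ref{trick}: at each vertex, either two beads are enough or the holonomy can be made trivial. This cuts the surface into two-bead pieces and flat pieces. Section \ref{mw} estimates the flat pieces.

\medskip\noindent
Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{pr1} and \ref{pr2}, Corollary \ref{cor} in Section \ref{ext}, and Theorem \ref{t3} in Section \ref{pr3}.

\section{Necklaces and mixed edges.}\label{neck}
\p{}
A \emph{necklace system} on $B$ consists of finite nonempty sets $X_v$ of \emph{beads}, $v\in V$, and of cyclic orders on the sets $X_\sigma=\bigsqcup_{v\in\sigma}X_v$, $\sigma\in B$, compatible with restriction to faces. A \emph{gap} of $u$ is an interval between two consecutive beads of $X_u$. An edge $uv$ is \emph{mixed} if the beads of $v$ occupy at least two gaps of $u$. Equivalently, $X_{uv}$ contains four beads which belong alternately to $u,v,u,v$. A system is \emph{mixed} if all edges are.

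\p{}
We use three results of \cite{M}; see also \cite{MS} and \cite[Section 2]{PT}.
\begin{itemize}
\item[(N1)] Semi-simplicially triangulated oriented circle bundles over $B$ correspond to necklace systems, $X_v$ being the set of edges of the fibre over $v$. The triangulation is classical iff the system is mixed and $\#X_v\ge3$ for all $v$ \cite[Section 3]{M}.
\item[(N2)] Deleting a bead from a set $X_v$ with $\#X_v\ge2$ preserves the isomorphism class of the bundle \cite[Section 4]{M}.
\item[(N3)] Order the vertices. Systems with one bead per vertex are in bijection with binary cocycles $z$: for $u<v<w$, we have $z(uvw)=0$ iff the beads come in the cyclic order $(u,v,w)$. The cocycle $z$ represents the Chern class \cite[Sections 5--7]{M}.
\end{itemize}
By (N2) a bead can be replaced by two consecutive copies without changing the bundle, as in \cite{PT}. Hence \emph{a bundle has a classical triangulation iff it is represented by a mixed system}. Reversing all cyclic orders changes the sign of the Chern class.

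\section{Connections and a local formula for the curvature.}\label{conn}
From now on, except in Section \ref{pr1}, $B$ is a closed connected oriented surface with $f$ triangles. Note that $\#V-\chi(B)=f/2$.

\p{Regions and walls.}
The nodes of the dual graph are the triangles of $B$. We call its oriented edges \emph{arrows}. Let $D_v$ be the cell dual to $v$, with boundary oriented counterclockwise. For $U\subseteq V$, the union $N(U)=\bigcup_{u\in U}D_u$ is a compact subsurface which deformation retracts to $B[U]$. Its components $N(K)$ correspond to the components $K$ of $B[U]$.

The components of $N(V\setminus U)$ are the \emph{regions} of $U$. The boundary circles of $N(U)$, oriented with $N(U)$ on the left, are the \emph{walls} of $U$. They are disjoint simple cycles of the dual graph. A \emph{switch} is a triangle with exactly two vertices in $U$. If its vertices are $u,v,s$ in counterclockwise order and $s\notin U$, then a wall arrives at it along $\partial D_v$ and leaves along $\partial D_u$. A wall passes from one cell of $N(U)$ to another only at switches. Therefore:
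\begin{itemize}
\item[(W)] a wall with at most two switches is the boundary of a disc $N(K)$, where $K$ is a vertex (no switches) or an edge (two switches).
\end{itemize}
The number of switches on $\partial N(K)$ is $\ell(K)=2\#K_1-3\#K_2$. Put
\begin{equation}\label{m}
m(K)=\frac{\#K_0-\chi(K)}2=\frac{\#K_1-\#K_2}2=\frac{\ell(K)+\#K_2}4 .
\end{equation}
Then
\begin{equation}\label{phi}
\Phi(U)=\sum_K\bigl(\lfloor m(K)\rfloor+\chi(K)\bigr)=\sum_K\bigl(\#K_0-\lceil m(K)\rceil\bigr).
\end{equation}

\p{Connections and markings.}
Let $\G$ be the group of increasing homeomorphisms of $\R$ commuting with $T(x)=x+1$. Place a copy $\R_t$ of the line at each node $t$. A \emph{connection} assigns to each arrow $\epsilon=(t,t')$ an element $g_\epsilon\colon\R_t\to\R_{t'}$ of $\G$, opposite arrows receiving inverse elements. Composing along a based cycle $W$ gives its \emph{holonomy} $h_W$. We write $h_v$ for the holonomy of $\partial D_v$. The coordinate in any $\R_t$ may be changed by an element of $\G$.

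A \emph{marking} of $v$ is a family of nonempty, locally finite, $T$-invariant sets of \emph{marks} $P_{v,t}\subset\R_t$, $t\ni v$, carried onto each other by the arrows of $\partial D_v$. Marks of different vertices in the same line must be distinct. We define the \emph{curvature} $k_v$ in three situations; the definitions agree when several apply.
\begin{itemize}
\item The vertex $v$ is \emph{flat}: $h_v=T^{k_v}$ with $k_v\in\Z$.
\item The marking of $v$ is \emph{closed}: $h_v$ agrees on the marks with $T^{k_v}$, where $k_v\in\Z$.
\item The marking of $v$ has \emph{step} $\lambda\in\{1,\frac12\}$: each $P_{v,t}$ is a coset of $\lambda\Z$. Then an arrow $\epsilon$ of $\partial D_v$ moves all marks of $v$ by the same amount $\alpha_v(\epsilon)$, and we put $k_v=\sum_\epsilon\alpha_v(\epsilon)\in\lambda\Z$.
\end{itemize}
We write $k(K)=\sum_{v\in K}k_v$.

Suppose that $\epsilon$ has $D_u$ on its left and $D_v$ on its right. Replacing $g_\epsilon$ by $g_\epsilon+a$ adds $a$ to $k_u$ and subtracts $a$ from $k_v$. This \emph{transfer of curvature} is always possible for $a\in\Z$. It is possible for $a=\frac12$ if both $u$ and $v$ have markings of step $\frac12$.

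A connection with closed markings of all vertices defines a necklace system with $X_v=P_{v,t}/\Z$. Every system arises in this way. Indeed, embed each $X_t$ in $\R_t/\Z$. For an arrow crossing $uv$, lift a circle homeomorphism which matches the two copies of $X_{uv}$.

\p{The local formula.}\label{loc}
Let the vertices of $U$ have markings of step $\lambda$. For $u,v\in U\cap t$ let $d_t(u,v)\in(0,\lambda)$ be the distance from a mark of $u$ to the next mark of $v$ in $\R_t$. For a triangle $t$ of $B[U]$ put $\sigma_t=1$ if the marks follow the counterclockwise order of its vertices, and $\sigma_t=-1$ otherwise.

Let $W$ be a wall. Base it at a switch, or at any node if it has none. Take a mark $x$ of the vertex of $U$ along whose cell $W$ starts, and carry it once around $W$. On each arrival at a switch $(u,v,s)$, including the last arrival, replace the current mark of $v$ by the nearest mark of $u$ below it. We end at $x+r_W$, where
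\begin{equation}\label{r}
r_W=\sum_{\epsilon\in W}\alpha(\epsilon)-\sum_{\text{switches }t=(u,v,s)}d_t(u,v)\ \in\lambda\Z .
\end{equation}
Here $\alpha(\epsilon)$ refers to the vertex on the left of $\epsilon$. All replacements move the point down, so for every such mark $x$
\begin{equation}\label{hw}
h_W(x)\ge x+r_W,\quad\text{strictly if $W$ has a switch.}
\end{equation}

\begin{lemma}\label{gb}
For every component $K$ of $B[U]$,
\[
k(K)=\frac\lambda2\Bigl(\ell(K)+\sum_{t\in K_2}\sigma_t\Bigr)+\sum_{W\subseteq\partial N(K)}r_W .
\]
In particular, for $\lambda=\frac12$ we have $k(K)\le m(K)+\sum_W r_W$, with equality if all $\sigma_t=1$.
\end{lemma}
\begin{proof}
Let an edge of $K$, directed from $u$ to $v$, have $t$ on its left and $t'$ on its right. The arrow $\epsilon=(t',t)$ belongs to $\partial D_u$, and its opposite $\bar\epsilon$ belongs to $\partial D_v$. Since $g_\epsilon$ preserves the order of marks,
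\[
\alpha_u(\epsilon)+\alpha_v(\bar\epsilon)=d_{t'}(u,v)-d_t(u,v)
=\Bigl(\frac\lambda2-d_t(u,v)\Bigr)+\Bigl(\frac\lambda2-d_{t'}(v,u)\Bigr).
\]
Sum over the edges of $K$ and group the terms by triangles. In a triangle of $K$ the three distances add up to $\lambda$ if $\sigma_t=1$ and to $2\lambda$ otherwise, so it contributes $\sigma_t\lambda/2$. A switch contributes $\lambda/2-d_t(u,v)$. The remaining terms of $k(K)$ are the $\alpha(\epsilon)$ along the walls. Now use \eqref{r} and \eqref{m}.
\end{proof}

For $U=V$ the lemma is a form of the local formulas of \cite{M,MS}. In particular, if closed markings of all vertices represent a bundle with Chern number $c$, then
\begin{equation}\label{kc}
k(B)=-c .
\end{equation}
To see this, keep one bead per vertex. We get markings of step $1$ and a binary cocycle $z$. Let $o_t=\pm1$ be the coefficient of the ordered triangle $t$ in the fundamental cycle. Then $\sigma_t=o_t(1-2z(t))$. Also $\sum o_t=0$, because the constant 2-cochain $1$ is the coboundary of the constant 1-cochain $1$. Hence $k(B)=\frac12\sum\sigma_t=-\sum o_tz(t)=-c$.

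\p{From connections to mixed systems.}
The following lemma is the last step of all our constructions over surfaces.
\begin{lemma}\label{fill}
Let the vertices of $U$ have markings of step $\frac12$, and let all other vertices be flat. If $k(K)\in\Z$ for every component $K$ of $B[U]$, then the bundles with Chern numbers $\pm k(B)$ have classical triangulations over $B$.
\end{lemma}
\begin{proof}
Transfer curvature along a spanning tree of each $K$ to make all $k_u$ integers. The markings become closed, with two beads per vertex. The edges of $B[U]$ are mixed, since distinct cosets of $\frac12\Z$ alternate.

Now treat the vertices $s\notin U$ in turn. Since $s$ is flat, any point of $\R_t$, $t\ni s$, generates a closed marking of $s$. For all but finitely many points modulo $1$, this marking avoids the existing marks. Using finitely many such points, give $s$ at least two beads, including one in each gap of each neighbour already marked. The resulting system is mixed, and \eqref{kc} applies.
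\end{proof}

\section{Flattening trick.}\label{trick}
Lemma \ref{fill} has a converse.
\begin{prop}\label{nf}
Suppose that the bundle with Chern number $-k$ has a classical triangulation over $B$. Then there are a nonempty set $U\subseteq V$ and a connection such that the vertices of $U$ have closed markings of step $\frac12$, $h_s=\id$ for all $s\notin U$, and $\sum_{u\in U}k_u=k$.
\end{prop}
\begin{proof}
Represent the triangulation by a connection with closed markings, and start with $U=V$. We treat every vertex once, in any order. Throughout, the curvatures stay the same, the edges of $B[U]$ stay mixed, and the vertices outside $U$ stay flat. Let $u$ be the next vertex. Call a gap of $u$ \emph{full} if it contains a bead of every neighbour of $u$ in the current set $U$.

\emph{Case 1: $u$ has a full gap.} Delete all beads of $u$ except the two ends of this gap. Every neighbour in $U$ has a bead in the gap and, as the edge was mixed, a bead outside it. So the edge remains mixed.

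\emph{Case 2: $u$ has no full gap.} For a gap $I$ of $u$, choose a neighbour $v\in U$ with no bead in $I$. Let $\epsilon=(t,t')$ be the arrow of $\partial D_u$ crossing $uv$, and base $h_u$ at $t$. The map $T^{-k_u}h_u$ fixes the marks of $u$, so it preserves each interval of $\R_t$ lying over $I$. Let $\varphi\in\G$ agree with this map on these intervals and be the identity elsewhere. Replace $g_\epsilon$ by $g_\epsilon\varphi^{-1}$.

Since $\varphi$ fixes all marks of $u$ and $v$, the markings and the curvatures are unchanged. The only vertex holonomies affected are $h_u$ and $h_v$, so the vertices outside $U$ stay flat. The new $h_u$ equals $T^{k_u}$ over $I$ and is unchanged over the other gaps. Whether $h_u$ equals $T^{k_u}$ over a given gap does not depend on the base node. Thus, after doing this for every gap, $u$ is flat. Remove it from $U$.

Case 2 requires a neighbour in $U$, so the final set $U$ is nonempty. Its vertices have two beads each, and these pairs alternate along the edges of $B[U]$. In a triangle, the beads of the vertices of $U$, if any, therefore form a cyclic word of the type $uu$, $uvuv$ or $uvwuvw$. Choose coordinates in which every pair is antipodal. The markings of $U$ now have step $\frac12$. Finally, transfer all curvature from the flat vertices to $U$.
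\end{proof}

\section{Milnor--Wood inequality for regions.}\label{mw}
The arguments of this section adapt those of \cite{Mil,W,EHN}. Products of circle homeomorphisms with general rotation numbers are studied in \cite{JN}.

\p{}
The translation number $\tau(g)=\lim g^n(0)/n$ on $\G$ is monotone and invariant under conjugation, and $\tau(Tg)=\tau(g)+1$. For an integer $j$, we have $\tau(g)=j$ iff $g(x)=x+j$ for some $x$; and $\tau(g)>j$ implies $g(x)>x+j$ for all $x$ (see \cite{Gh}).

A commutator $q=aba^{-1}b^{-1}$ satisfies $q(x)<x+1$ for some $x$. Otherwise $aba^{-1}\ge Tb$ pointwise, which contradicts the properties of $\tau$. By monotonicity and periodicity, $q(y)<y+2$ for all $y$. Hence
\begin{equation}\label{com}
\text{a product $q$ of $\gamma\ge1$ commutators has $q(x)<x+2\gamma-1$ for some $x$.}
\end{equation}

Let $R$ be a region of genus $\gamma$ with walls $W_1,\dots,W_n$, $n\ge1$, numbered in any order. A connection on $R$ is \emph{without curvature} if $h_s=\id$ for all $D_s\subseteq R$. Up to coordinates, these connections are the representations of $\pi_1(R)$ in $\G$. The standard presentation of $\pi_1(R)$ gives:
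\begin{itemize}
\item[(R)] given conjugacy classes are those of $h_{W_1},\dots,h_{W_n}$ for some connection without curvature iff they have representatives $g_1,\dots,g_n$ such that $g_1\cdots g_n$ is a product of $\gamma$ commutators.
\end{itemize}

\begin{lemma}\label{ineq}
Let the vertices of $U$ have markings of step $\frac12$, and let the connection be without curvature on a region $R$ with $n\ge1$ walls. If $R$ is a disc, assume that its wall has a switch. Then at least one of the following holds:
\[
\mathrm{(I)}\quad\sum_{W\subseteq\partial R}\lceil r_W\rceil\le-\chi(R),
\qquad\qquad
\mathrm{(II)}\quad\sum_{W\subseteq\partial R}r_W\le-\frac{\chi(R)}2 .
\]
\end{lemma}
\begin{proof}
Take $g_j$ as in (R) and write $r_j=r_{W_j}\in\frac12\Z$. Iterating \eqref{hw} gives $\tau(g_j)\ge r_j$. Therefore
\begin{equation}\label{low}
g_j(x)>x+\lceil r_j\rceil-1\quad\text{for all }x .
\end{equation}
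If $\gamma\ge1$, then \eqref{com} and \eqref{low} give $\sum\lceil r_j\rceil-n<2\gamma-1$. This is (I).

Let $\gamma=0$, so that $g_1\cdots g_n=\id$. If no $r_j$ is an integer, then \eqref{low} shows that the integer $\sum(r_j-\frac12)$ is negative. So $\sum r_j\le n/2-1$, which is (II).

Otherwise we may assume that $r_n\in\Z$. If $n\ge2$, evaluate the product at a point $x$ with $g_n(x)\ge x+r_n$. We get $\sum\lceil r_j\rceil-(n-1)<0$, which is (I). If $n=1$, then $h_{W_1}=\id$, and the strict inequality \eqref{hw} gives $r_1\le-1$. This is again (I).
\end{proof}

\p{}
For constructions we need extremal connections. Let $H\subset\G$ consist of the elements $g$ with exactly two $T$-orbits of fixed points, such that $g(x)-x$ changes sign at each fixed point. This is a single conjugacy class, closed under inversion and squaring. In particular, a product of two elements of $H$ is a commutator. The next fact is well known from hyperbolic surfaces with geodesic boundary.

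\begin{lemma}\label{hyp}
If $|j|\le n-2$, then $T^j$ is a product of $n$ elements of $H$.
\end{lemma}
\begin{proof}
The matrices
$\left(\begin{smallmatrix}2&0\\0&1/2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}-4&1\\-29&7\end{smallmatrix}\right)$
in $\mathrm{SL}_2(\R)$ have traces greater than $2$, and their product has trace less than $-2$. They act on the circle of rays $\R/2\Z$ and have lifts $a,b\in H$. Then $ab\in T^iH$ with $i$ odd. An element of $\G$ with a fixed point moves every point by less than $1$, so $i=\pm1$. Also $b^{-1}a^{-1}\in T^{-i}H$ and $a^2\in H$.

By conjugation, for every $g\in H$ each of $Tg$, $g$, $T^{-1}g$ is a product of two elements of $H$. Start from $\id=aa^{-1}$ and use this $n-2$ times.
\end{proof}

\section{Proof of Theorem \ref{t1}.}\label{pr1}
In this section $B$ is an arbitrary base.
\begin{proof}[Proof of Theorem \ref{t1}]
Every simplex of $\widehat B$ is a face of some $\pi^{-1}(\sigma)$. So a system with one bead per vertex on $\widehat B$ is the same thing as a system $X$ on $B$ with $X_v=\pi^{-1}(v)$. By (N3) these correspond to binary cocycles $z$ on $\widehat B$. The cocycle vanishes on the faces of $e_0e_1e_2e_3$ iff these four beads come in this cyclic order.

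A choice of one vertex in each $\pi^{-1}(v)$ defines a simplicial map $\iota\colon B\to\widehat B$. We have $\pi\iota=\id$, and $\iota\pi$ is contiguous to the identity. So $\iota^*$ is inverse to $\pi^*$ in cohomology. By (N2) and (N3) the Chern class of $X$ is $\iota^*[z]$. Thus $X$ represents $p$ iff $[z]=\pi^*c_1(p)$.

A cocycle as in the theorem therefore gives a mixed system representing $p$. Conversely, take a mixed system representing $p$. For each edge $e$ choose four alternating beads, and label them $e_0,e_1,e_2,e_3$ in cyclic order, with $e_i$ lying over $\pi(e_i)$. Delete the unlabelled beads. Replace a bead with several labels by consecutive copies, one for each label. The new system represents $p$, has $X_v=\pi^{-1}(v)$, and gives the required cocycle.
\end{proof}

There is also a simple sufficient condition on $B$ itself. For $n=2$ the necklaces in its proof are the symmetric necklaces of \cite{PT}.
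\begin{prop}
If $n\,c_1(p)$ contains a binary cocycle for some $n\ge2$, then $p$ has a classical triangulation over $B$. In particular, this holds if $c_1(p)$ is torsion, and so for all oriented bundles over closed connected non-orientable surfaces.
\end{prop}
\begin{proof}
The quotient of $E$ by the subgroup of order $n$ of the circle has Chern class $n\,c_1(p)$. By (N3) it has a triangulation with one bead per vertex. Lift this triangulation to the covering space $E$. Each necklace is repeated $n$ times, so the system is mixed.
\end{proof}

\section{Proof of Theorem \ref{t2}.}\label{pr2}
Put $k=|c|$.

\p{Necessity.}\label{nec}
We may assume that $k>0$ and $c=-k$. Take $U$ and the connection from Proposition \ref{nf}. If a disc region had a wall without switches, then (W) would give $U=\{u\}$ and $h_u=\id$, so $k=0$. Hence Lemma \ref{ineq} applies to all regions.

Enlarge $U$ to $U'$ by absorbing the vertices of every region for which (I) fails. The absorbed regions satisfy (II), and the regions of $U'$ satisfy (I). Let $L$ be a component of $B[U']$. The surface $N(L)$ is glued along circles from some surfaces $N(K)$, at least one, and some absorbed regions $R$. Each wall of these $N(K)$ either bounds one of these regions or lies in $\partial N(L)$. By Lemma \ref{gb} and (II),
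\[
k(L)\le\sum_K\frac{\#K_0-\chi(K)}2-\sum_R\frac{\chi(R)}2+\sum_{W\subseteq\partial N(L)}r_W
\ \le\ m(L)+\sum_{W\subseteq\partial N(L)}\lceil r_W\rceil .
\]
Here we used $\chi(L)=\sum\chi(K)+\sum\chi(R)$ and $\sum\#K_0\le\#L_0$. Since $k(L)$ is an integer, we can replace $m(L)$ by $\lfloor m(L)\rfloor$. Sum over $L$ and apply (I) to the regions of $U'$:
\[
k\le\sum_L\lfloor m(L)\rfloor-\chi\bigl(N(V\setminus U')\bigr)
=\sum_L\bigl(\lfloor m(L)\rfloor+\chi(L)\bigr)-\chi(B)=\Phi(U')-\chi(B).
\]
Thus $k\le C(B)$.

\p{Sufficiency for small $k$.}
We construct connections as in Lemma \ref{fill} with $k(B)=k$.

The case $k\le f/4$ is due to \cite{PT}. In our terms, take $U=V$ and signs $\sigma_t$ with sum $4k$; this is possible since $f$ is even. In each $\R_t$ choose three cosets of $\frac12\Z$ with the sign $\sigma_t$. For each arrow choose an element of $\G$ matching the marks of the two vertices concerned. Lemma \ref{gb} gives $k(B)=k$.

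Let $k\le-\chi(B)=2\gamma-2$. By Lemma \ref{hyp}, $T^k$ is a product of $\gamma$ commutators. Apply (R) to the complement of one cell $D_v$. We get a connection with $h_v=T^k$ and $h_s=\id$ for $s\ne v$. Use Lemma \ref{fill} with $U=\varnothing$.

\p{Sufficiency in the remaining case.}
Let $\max\{f/4,-\chi(B)\}<k\le C(B)$. Choose $U$ minimal under inclusion with $\Phi(U)-\chi(B)\ge k$. Then $U\ne\varnothing,V$.

\medskip\noindent
\emph{Step 1: $\Phi(U)-\chi(B)=k$, and all $m(K)$ are integers.}
Every component $K$ has a vertex $u$ with a neighbour outside $U$, such that $K-u$ is connected or empty. This is clear if the graph of $K$ has no cut vertex. Otherwise take an end block $Q$ with cut vertex $w$. The graph of $B-w$ is connected, so some vertex $u$ of $Q-w$ has a neighbour outside $Q$. That neighbour is outside $U$.

If $K=\{u\}$, then $m(K)=0$, and removing $u$ lowers $\Phi$ by $1$. Otherwise the link of $u$ in $K$ is a disjoint union of $j\ge1$ paths, possibly single points, and $m(K-u)=m(K)-j/2$. By \eqref{phi}, removing $u$ lowers $\Phi$ by at most $1$, and does not lower it if $m(K)\notin\Z$. Both claims now follow from minimality.

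\medskip\noindent
\emph{Step 2: the connection on the regions.}
On each region $R$ we choose a connection without curvature and integers $\rho_W$ with
\[
\sum_{W\subseteq\partial R}\rho_W=-\chi(R).
\]
If $R$ is a disc, take the trivial connection and $\rho_W=-1$. Its wall has at least three switches. Otherwise (W) would show that $B$ is a sphere and $B[U]$ is a vertex or an edge, giving $k=-1$.

If $R$ is not a disc, let it have genus $\gamma$ and $n$ walls. By Lemma \ref{hyp}, $T^{\chi(R)}$ is a product of $n+2\gamma$ elements of $H$. So there are $g_j\in H$ such that $(T^{-\chi(R)}g_1)g_2\cdots g_n$ is a product of $\gamma$ commutators. By (R) we get a connection with $T^{-\rho_W}h_W\in H$ for each wall, where $\rho_W=-\chi(R)$ on one wall and $\rho_W=0$ on the others.

\medskip\noindent
\emph{Step 3: marks along the walls.}
Let $W$ be a wall, based as in \ref{loc}, and put $g=T^{-\rho_W}h_W$. If $W=\partial D_u$, then $g\in H$, and we mark $u$ by transporting the fixed points of $g$.

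Otherwise the $\ell$ switches cut $W$ into arcs, which run along the cells of vertices $u_0,\dots,u_{\ell-1}\in U$. Choose points $a_i,b_i$, $0\le i\le\ell$, in the line at the base node such that
\[
a_i<a_{i-1}<b_i<b_{i-1}<a_i+1\quad(1\le i\le\ell),\qquad g(a_\ell)=a_0,\quad g(b_\ell)=b_0 .
\]
If $W$ bounds a disc region, then $g=T$ and $\ell\ge3$, and we take $a_i=-i/\ell$, $b_i=a_i+\frac12$. If $g\in H$, take an interval between consecutive fixed points on which $g(x)>x$. Its length is less than $1$. Choose in it $a_\ell<a_0=g(a_\ell)<b_\ell<b_0=g(b_\ell)$, and interpolate both sequences strictly monotonically.

At the nodes of the $i$-th arc, mark $u_i$ by the transport of $\{a_i,b_i\}+\Z$ along $W$. At each switch the two sets of marks alternate. This includes the base node, because $h_W$ carries $\{a_\ell,b_\ell\}+\Z$ to $\{a_0,b_0\}+\Z$.

The procedure of \ref{loc}, started at $a_0$, passes through the transports of $a_1,\dots,a_\ell$ and ends at $h_W(a_\ell)=a_0+\rho_W$. Change the coordinates at the nodes of $W$ so that all sets of marks become cosets of $\frac12\Z$. Since $\rho_W$ is an integer, we get $r_W=\rho_W$. The same equality holds when $W=\partial D_u$.

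\medskip\noindent
\emph{Step 4: assembly.}
In each triangle $t$ of $B[U]$ choose three cosets of $\frac12\Z$ with $\sigma_t=1$. The connection is still undefined exactly on the arrows crossing edges $uv$ of $B[U]$. There take any elements of $\G$ matching the marks of $u$ and of $v$. By Lemma \ref{gb} and Step 1, each $k(K)=m(K)+\sum_W\rho_W$ is an integer, and
\[
k(B)=\sum_Km(K)-\sum_R\chi(R)=\Phi(U)-\chi(B)=k .
\]
Lemma \ref{fill} completes the proof of Theorem \ref{t2}.\qed

\section{Extremal bases and long necklaces.}\label{ext}
\p{Proof of Corollary \ref{cor}.}
The set $U=V$ contributes $\lfloor f/4\rfloor$ to $C(B)$. Let $U\ne V$. Then $\chi(K)\le1$ for all components $K$.

(a) Let $t(K)$ be the number of triangles meeting $K$, and let $t_1(K)$ of them have exactly one vertex in $K$. By \eqref{m}, $4m(K)=t(K)-t_1(K)$.

Suppose first that some $K$ has $\chi(K)=1$ and $t_1(K)\le2$. Then $N(K)$ is a disc whose boundary, as a wall of $V\setminus U$, has at most two switches. By (W), $B$ is a sphere and $B[U]=K$. Hence $\Phi(U)-2\le\#V/2-2<f/4$.

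Otherwise every $K$ has $\chi(K)\le0$ or $t_1(K)\ge3$, and so
\begin{equation}\label{third}
m(K)+\chi(K)\le\frac{t(K)+1}4\le\frac{t(K)}3 .
\end{equation}
Equality throughout requires $t(K)=3$, which means that $K$ is a vertex of degree $3$. A triangle meets at most one component, so $\Phi(U)\le f/3$. For a stellar subdivision, the set of centres has $\Phi=f/3$.

(b) Each of $\nu$ disjoint edges either meets $V\setminus U$ or lies in some $K$. Since $\lfloor\#K_0/2\rfloor\le\lceil m(K)\rceil$, we get $\nu\le\#V-\Phi(U)$; this is the easy half of the Tutte--Berge formula. Hence $\Phi(U)-\chi(B)\le f/2-\nu\le f/4$ when $\nu\ge f/4$.

(c) By (a), $f\ge4c$ or $f\ge3c+6$. As $f$ is even, this gives the lower bound. Any sphere with $4c$ triangles works, which settles $c=1$. For even $c$, subdivide stellarly all triangles of a sphere with $c+2$ triangles. For odd $c\ge3$, start from a sphere with $c+1$ triangles. \emph{Insert an octahedron} into one triangle, that is, replace it by the other seven faces of an octahedron, and subdivide the remaining triangles stellarly. These spheres have $3c+6$ and $3c+7$ triangles respectively. In both cases the set of new vertices has $\Phi=c+2$.\qed

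\p{Long necklaces.}
The complex $\widehat B$ has $2\deg v$ vertices over $v$. Linear growth of the number of beads cannot be avoided.

\begin{prop}\label{long}
Let $A$ be a sphere with $n\ge10$ triangles, and let $B$ be obtained by stellar subdivision of all of them. In every classical triangulation over $B$ with $|c|=n-2$, each vertex $s$ of $A$ has at least $\deg_As=\frac12\deg_Bs$ beads.
\end{prop}
\begin{proof}
Assume $c=2-n$. Run the flattening trick, treating the centres first. The set $U'$ of \ref{nec} has $\Phi(U')\ge n=f/3$, and $n-2>f/4$. By the equality case of \eqref{third}, $U'$ is the set of all centres. Each component of $B[U']$ meets $U$, so $U=U'$. Thus Case 1 occurred at the centres and Case 2 at the vertices of $A$. In particular $s$ keeps its beads, and the edges at the centres remain mixed.

The only region is a sphere with $n$ holes. Base its fundamental group at a node of $\partial D_s$. Choose standard generators so that the loops around the holes adjacent to $D_s$ reach them inside $D_s$. Multiply the holonomy around each centre $u$ by $T^{-k_u}$. We get elements $g_j$ with $g_n\cdots g_1=T^{2-n}$, where $g_j$ fixes the transported marks of the $j$-th centre. After a cyclic renumbering, the first centre is not adjacent to $s$.

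Let $x_1$ be a fixed point of $g_1$, and put $x_j=g_j(x_{j-1})+1$ for $j\ge2$. Each $g_j$ moves points by less than $1$, so $x_1<x_2<\dots<x_n=x_1+1$. Since $g_j(x_{j-1})=x_j-1<x_{j-1}$, the map $g_j$ has no fixed point in $[x_j-1,x_{j-1}]$. So both beads of the $j$-th centre lie in the arc $(x_{j-1},x_j)$ modulo $1$. If this centre is adjacent to $s$, the edge between them is mixed, and so the arc contains a bead of $s$. The arcs are disjoint, and there are $\deg_As$ such centres.
\end{proof}

\section{Proof of Theorem \ref{t3}.}\label{pr3}
By Theorem \ref{t2} the problem is in NP, with $U$ as a certificate. It is NP-complete to decide whether the independence number $\alpha(G)$ of a planar graph $G$ is at least a given number \cite{GJS}. We construct in polynomial time a sphere $B$ and a set $P$ of its vertices such that
\[
C(B)=\#P+\alpha(G)-2 .
\]

\p{The construction.}
We may assume that $G$ has at least four vertices. Extend it to a triangulated sphere on the same vertices. Subdivide stellarly every triangle, and then every edge added in the extension. Now $G$ is an induced subcomplex. Insert an octahedron into every triangle. Let $Z$ be the set of vertices outside $G$. Each of them now lies in a \emph{$Z$-triangle}, that is, a triangle with all vertices in $Z$.

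For $z\in Z$ let $d(z)$ be the number of $Z$-triangles at $z$, and $n(z)$ the number of neighbours of $z$ in $G$. Inserting an octahedron into a $Z$-triangle raises $d$ by $2$ at its corners and adds to $Z$ three vertices with $d=4$, $n=0$. After polynomially many such insertions,
\[
d(z)\ge4+2n(z)\quad\text{for all }z\in Z .
\]
Fix $Z$ and these numbers. Subdivide all $Z$-triangles stellarly. Let $B$ be the result and $P$ the set of the new centres. Adding $P$ to a largest independent set of $G$ gives an independent set $U$ with $\Phi(U)=\#P+\alpha(G)$.

\p{The upper bound.}
Let $U$ be any set of vertices, and let $U_0$ be its part in $G$. By \eqref{m} and \eqref{phi},
\[
\Phi(U)=\#U-\tfrac14q(U)-\tfrac12o(U),
\]
where $q(U)$ counts the triangles with at least two vertices in $U$, and $o(U)$ counts the components with $m(K)\notin\Z$.

Consider a subdivided $Z$-triangle with $j$ corners in $U$. Its centre and its three triangles contribute at most $1-j/4$ to $\#U-\frac14q(U)$. Indeed, if the centre is in $U$, the contribution is $1,\frac12,\frac14,\frac14$ for $j=0,1,2,3$; otherwise it is at most $0$. None of these triangles is counted in $q(U_0)$. Further, a component of $B[U_0]$ with no neighbour in $U\cap Z$ is a component of $B[U]$. So $o(U)\ge o(U_0)-\sum_{z\in U\cap Z}n(z)$. Altogether,
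\[
\Phi(U)\le\Phi(U_0)+\#P+\sum_{z\in U\cap Z}\Bigl(1-\frac{d(z)}4+\frac{n(z)}2\Bigr)\le\Phi(U_0)+\#P .
\]

Each component $K$ of $B[U_0]$ is a connected graph, and it contributes $\#K_0-\lceil\#K_1/2\rceil$ to $\Phi(U_0)$. Orient its edges so that all in-degrees except possibly one are even; this is achieved by reversing edges of a spanning tree. At most $\lceil\#K_1/2\rceil$ vertices have positive in-degree, and the other vertices form an independent set. Hence $\Phi(U_0)\le\alpha(G)$.\qed

\bigskip\noindent
The flattening trick uses the fact that the link of a vertex is a circle. We do not have a normal form like Proposition \ref{nf} for bases of higher dimension, where Theorem \ref{t1} remains our only exact criterion.

\end{document}
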